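\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\g{{\mathfrak g}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\O{{\mathcal O}}
\def\Ob{\overline{\mathcal O}}
\def\N{{\mathcal N}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\A{{\mathbb A}}
\def\gr{\operatorname{gr}}
\def\ad{\operatorname{ad}}
\def\ini{\operatorname{in}}
\def\Nrd{\operatorname{Nrd}}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{Recovering a rigid nilpotent orbit from its Goldie field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex symplectic or orthogonal Lie algebra and let $I$ be a multiplicity-free primitive ideal of $U(\g)$ associated with a rigid nilpotent orbit $\O$. We study how much of $\O$ is remembered by the abstract division algebra of fractions of $U(\g)/I$. In type $\sf C$ we prove that this algebra determines $\O$ up to at most one alternative, and in types $\sf B$, $\sf C$, $\sf D$ we give explicit conditions under which it determines $\O$ exactly. Consequently, the number of non-isomorphic Goldie fields of $U(\g)$ is at least exponential in the square root of the rank of $\g$. The proof recovers certain Kraft--Procesi singularities of $\Ob$ from the Poisson field $\C(\O)$.
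\end{abstract}
\maketitle

\section{\bf Introduction}

Let $G$ be a connected semisimple algebraic group over $\C$ and $\g={\rm Lie}(G)$. We identify $\g$ with $\g^*$, so that every nilpotent orbit $\O$ is a symplectic variety and $\C(\O)$ is a Poisson field. Write $\mathcal X_\O$ for the set of primitive ideals of $U(\g)$ with associated variety $\Ob$. An ideal $I\in\mathcal X_\O$ is {\it multiplicity free} if $S(\g)/\gr I$ is generically reduced. Premet \cite{P14} proved that every $\mathcal X_\O$ contains such an ideal, the classical case being due to Brylinski \cite{Br}. For these ideals $U(\g)/I$ is a domain. Its division algebra of fractions $D(I)$ is the {\it Goldie field} of $I$.

Motivated by the Gelfand--Kirillov conjecture \cite{GK}, Joseph conjectured that the Goldie field of every primitive ideal is a Weyl skew field, and so depends on nothing but $\dim\O$. He proved this in type $\sf A$; see \cite{Jo}. Premet \cite{P11} found counterexamples in type $\sf C$ by comparing Goldie ranks with dimensions of modules over finite $W$-algebras. That obstruction vanishes for multiplicity-free ideals. The Gelfand--Kirillov conjecture itself holds only in type $\sf A$, by \cite{P10} and \cite{Ga}, but it concerns $U(\g)$ rather than its primitive quotients.

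On the commutative side, all adjoint orbits are rational \cite{Po}. Babich \cite{Ba1, Ba2} constructed birational Darboux coordinates on many classical orbits, and singled out nilpotent matrices with Jordan blocks of both parities as the difficult case. As far as we know, the literature contains no way of telling apart the Goldie fields of two multiplicity-free ideals whose orbits have the same dimension. We show that these fields remember almost all of a rigid orbit.

Let $\g$ be $\mathfrak{sp}_N$ or $\mathfrak{so}_N$ and let $\O_\lambda$ be the orbit with Jordan type $\lambda$. Call $\lambda$ {\it full} if each of $1,2,\ldots,\lambda_1$ occurs as a part. All rigid orbits have full partitions; see \cite[7.3]{CM}. For each full $\lambda$ choose any multiplicity-free ideal in $\mathcal X_{\O_\lambda}$ and denote its Goldie field by $D_\lambda$. Isomorphisms are understood to be $\C$-linear. They need not respect any filtration or group action.

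\medskip

\noindent{\bf Theorem A.} {\it Let $\lambda$ be the full partition of a nilpotent orbit in $\g$, and let $\mu$ range over all such partitions.
\begin{itemize}
\item[(1)] If $\g=\mathfrak{sp}_N$, there is at most one $\mu\ne\lambda$ with $D_\mu\cong D_\lambda$.
\item[(2)] Let $\g=\mathfrak{sp}_N$, let $h$ be the largest odd part of $\lambda$, and suppose that the multiplicity of each odd part is less than half the number of odd parts. Then such a $\mu$ can only be the complement of $\lambda$ in a rectangle of width $h+1$. In particular, there is none if $\lambda$ has more than $2N/(h+1)$ parts.
\item[(3)] Let $\g=\mathfrak{so}_N$. If all multiplicities in $\lambda$ are at most $m$ and $\lambda$ has at least $14m^2$ odd parts, then $D_\mu\cong D_\lambda$ only for $\mu=\lambda$.
\end{itemize}}

\medskip

\noindent{\bf Corollary.} {\it There is $\gamma>0$ such that, for all large $N$, the multiplicity-free primitive ideals of $U(\g)$ have at least $2^{\gamma\sqrt N}$ pairwise non-isomorphic Goldie fields.}

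\medskip

Joseph's conjecture would allow fewer than $N^2$ such fields.

In type $\sf C$ we obtain an invariant for all nilpotent orbits. Replace each part of $\lambda$ by the letter $\sf o$ or $\sf e$ according to its parity, and erase the letters $\sf e$ at both ends. If one run of letters $\sf o$ is longer than all the other such runs together, shorten it to their total length. Call the result $w(\lambda)$. For instance, $w(4,3^4,2,1^2)={\sf ooeoo}$.

\medskip

\noindent{\bf Theorem B.} {\it Let $\O_\lambda$ and $\O_\mu$ be nilpotent orbits in two symplectic Lie algebras. If $\C(\O_\lambda)\cong\C(\O_\mu)$ as Poisson fields, then $w(\mu)$ equals $w(\lambda)$ or its reverse.}

\medskip

The passage from division algebras to Poisson fields works in every type.

\medskip

\noindent{\bf Theorem C.} {\it Let $\O\subset\g$ and $\O'\subset\g'$ be nilpotent orbits in arbitrary semisimple Lie algebras, and let $I\in\mathcal X_\O$ and $I'\in\mathcal X_{\O'}$ be multiplicity free. If $D(I)\cong D(I')$, then $\C(\O)\cong\C(\O')$ as Poisson fields.}

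\medskip

Here is the idea behind Theorem~B. Along certain boundary orbits, $\Ob$ looks like the cone over the variety of isotropic planes of a generic quadratic form. By a theorem of Karpenko \cite{Ka}, this variety is not ruled over its field of definition. The resulting valuations of $\C(\O)$ can be characterised in terms of the bracket alone. Each of them leads to the Poisson field of a smaller orbit, where the construction can be repeated. This produces a game on partitions which is a birational invariant, and the partition can be read off from the game.

Several tools are borrowed. Passing to leading terms of locally nilpotent derivations is Makar-Limanov's method \cite{ML}; Gavrish \cite{Ga} combines it with an anisotropic conic. Valuations as invariants of Poisson fields are studied in \cite{HTWZ, GZ}. Reduction modulo $p$ was applied to Goldie fields in \cite{P11}, and the Poisson bracket on the centre is used in the manner of \cite{BK, Ti}.

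\section{\bf Preliminaries and recollections}

\subsection{}\label{2.1}
Except in Section~4, $G$ is ${\rm Sp}(V)$ or ${\rm SO}(V)$. Partitions are extended by infinitely many rows of length zero. We write $m_j$ for the multiplicity of $j$ and $M=M(\lambda)$ for the number of odd parts. {\it For $G={\rm SO}(V)$ we assume that $M\ge3$ unless stated otherwise.} An integer $j$ has {\it symplectic type} if it is odd and $G={\rm Sp}(V)$, or even and $G={\rm SO}(V)$. Otherwise it has {\it orthogonal type}.

Let $L\supseteq\C$ be a field and $e\in\O_\lambda(L)$. An $\mathfrak{sl}_2$-triple containing $e$ gives an orthogonal decomposition $V_L=\bigoplus_j W_j\otimes S_j$, where $S_j$ is the simple $j$-dimensional $\mathfrak{sl}_2$-module and $\dim W_j=m_j$. The space $W_j$ is symplectic or orthogonal according to the type of $j$. In the second case we denote its quadratic form by $q_j(e)$. It is isometric to the form $(u,e^{j-1}u)$ on $\ker e^j/(\ker e^{j-1}+e\ker e^{j+1})$, so $q_j$ is a quadratic bundle on $\O_\lambda$.

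Conversely, a collection of forms $q_j$ comes from a point of $\O_\lambda(L)$ if and only if $\bigoplus W_j\otimes S_j$ is isometric to $V_L$. For ${\rm Sp}(V)$ this is automatic. For ${\rm SO}(V)$ it says that the sum of the $q_j$ is Witt equivalent to $0$ or $\langle1\rangle$.

\subsection{}\label{2.2}
The rows of $\lambda$ of symplectic type split into consecutive pairs of equal rows. We call these pairs {\it dominoes} and number them from the top. In the orthogonal case the zero rows provide infinitely many dominoes. {\it Gap} $k$ is the space between dominoes $k$ and $k+1$, and its {\it label} $a_k$ is the number of rows in it. Two gaps are {\it disjoint} if they have no bounding domino in common. Gap $k$ is called {\it active} if
$$a_k>0\ \ \text{for }G={\rm Sp}(V),\qquad a_k>0\text{ and }2a_k+3\le M\ \ \text{for }G={\rm SO}(V).$$

The {\it move} at a non-empty gap $k$ shortens both rows of domino $k$ by one and lengthens both rows of domino $k+1$ by one. The result is the partition $\lambda^{(k)}$ of another orbit. Its dominoes are those of $\lambda$ with these two deleted. If dominoes $k-1$ and $k+2$ exist, they now bound a {\it new gap}, with label $a_{k-1}+a_k+a_{k+1}+4$. Active gaps disjoint from $k$ stay active, because in the orthogonal case $M$ grows by $4$. We keep their old names.

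Affine spaces $\A^{2n}$ always carry the standard symplectic form.

\begin{lem}\label{ind}
Let $\nu$ be the full (possibly empty) partition whose rows have the same parities as those of $\lambda$. There is a Poisson morphism $\Ob_\nu\times\A^{2n}\to\Ob_\lambda$ which maps $\O_{\nu^*}\times\A^{2n}$ birationally to $\Ob_{\lambda^*}$ whenever $\nu^*$ and $\lambda^*$ are obtained from $\nu$ and $\lambda$ by the same (possibly empty) sequence of moves.
\end{lem}
\begin{proof}
One passes from $\nu$ to $\lambda$ by repeatedly adding $2$ to the first few rows, and this commutes with moves. So it suffices to treat any pair with $\lambda=\nu+(2^r)$.

Let $P$ be the stabiliser of an isotropic $r$-space and $\n$ the nilradical of its Lie algebra. By \cite[7.1, 7.3]{CM} the moment map $G\times_P(\Ob_\nu+\n)\to\g$ is generically finite with image $\Ob_\lambda$. For $x\in\O_\lambda$ the space $U=\ker x\cap{\rm im}\,x^{\lambda_r-1}$ is isotropic of dimension $r$, and $x$ has type $\nu$ on $U^\perp/U$. This gives a section over $\O_\lambda$, so the map is birational. The same applies to $\nu^*$ and $\lambda^*$. Finally, the source is the Hamiltonian reduction of $T^*G\times\Ob_\nu$ by $P$. Over the big cell $\A^n\subset G/P$ it is therefore $\Ob_\nu\times T^*\A^n$.
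\end{proof}

\subsection{}\label{2.3}
Let $\lambda$ be full and $1\le j<\lambda_1$. If $j$ has symplectic type, let $\lambda[j]$ be obtained by replacing parts $j+1,\,j-1$ by $j^2$. If $j$ has orthogonal type, replace $(j+1)^2,\,(j-1)^2$ by $j^4$ instead. The operations of the second kind are precisely the moves at non-empty gaps. The formula for orbit dimensions \cite[6.1]{CM} gives codimension $m_j+2$ in the first case and $2m_j+2$ in the second.

By Kraft--Procesi \cite{KP}, the $\O_{\lambda[j]}$ are the maximal orbits in the boundary of $\O_\lambda$, and $\Ob_\lambda$ is normal. Indeed, their degenerations (a)--(e) require two consecutive rows to differ by at least $2$. As in \cite{FJLS}, the slices can be found inside the reductive centraliser.

\begin{lem}\label{slice}
Let $\lambda$ be full and $e\in\O_{\lambda[j]}(L)$. The intersection of $\Ob_\lambda$ with the Slodowy slice at $e$ equals $e+X$ as a scheme, where $X$ is the closure of the minimal nilpotent orbit in $\mathfrak{sp}(W_j)$ or $\mathfrak{so}(W_j)$. If instead the type of $e$ is obtained by moves at two disjoint gaps, the intersection is $e+(X_1\times X_2)$, with one such factor for each gap.
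\end{lem}
\begin{proof}
The action map from the product of $G$ and the intersection to $\Ob_\lambda$ is smooth. So the intersection is normal and its dimension is the codimension of the orbit of $e$. It is connected thanks to the contracting action, hence irreducible. By the Clebsch--Gordan rule it contains the indicated variety, which has the same dimension.
\end{proof}

\subsection{}\label{2.4}
Let $Y=G\times_P\g_{\ge2}\to\Ob_\lambda$ be the Jacobson--Morozov resolution, and write $\omega_\lambda$ for the symplectic form of $\O_\lambda$.

\begin{lem}\label{JM}
{\rm (a)} The form $\omega_\lambda$ is regular on $Y$. Its restriction to a smooth subvariety lying over an orbit $\O_\mu$ has rank at most $\dim\O_\mu$.

{\rm (b)} If $\lambda$ is full, every exceptional prime divisor of $Y$ maps onto some $\Ob_{\lambda[j]}$.

{\rm (c)} If $G={\rm SO}(V)$, $\lambda$ is full and $M\le2$, then {\rm (a)} still holds and $Y$ has at most four exceptional prime divisors.
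\end{lem}
\begin{proof}
(a) With a suitable sign convention, the pull-back of $\omega_\mu$ under the action map $G\times\O_\mu\to\O_\mu$ is $d\langle x,g^{-1}dg\rangle+{\rm pr}_2^*\omega_\mu$. The second term vanishes on subvarieties of $G\times(\O_\mu\cap\g_{\ge2})$, because $\O_\mu\cap\g_{\ge2}$ is isotropic \cite[3.3.7]{CG}. Taking $\mu=\lambda$ proves regularity. Taking $\mu$ arbitrary then shows that the restriction in question is the pull-back of $\omega_\mu$.

(b) All units on $\O_\lambda$ are constant, so the exceptional prime divisors are independent in ${\rm Pic}\,Y={\rm Pic}\,G/P$. A Levi factor of $P$ is a product of $\lambda_1-1$ general linear groups and ${\rm Sp}_M$ or ${\rm SO}_M$. Hence there are at most $\lambda_1-1$ such divisors.

The reductive centraliser of $e\in\O_\lambda$ has finite character group (for ${\rm SO}(V)$ this uses $M\ge3$). Therefore ${\rm Cl}\,\Ob_\lambda={\rm Pic}\,\O_\lambda$ is finite, and the exceptional locus has pure codimension one by \cite[2.63]{KM}. The $\lambda_1-1$ orbits $\O_{\lambda[j]}$ are maximal in the boundary and lie in the singular locus. So each of their closures is the image of an exceptional prime divisor, and there is no room for further divisors.

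(c) The proof of (a) is general. Here $\lambda_1\le4$ and the rank of ${\rm Pic}\,G/P$ is at most $\lambda_1$.
\end{proof}

\subsection{}\label{2.5}
A field extension $\kappa/K$ is {\it ruled} if $\kappa=L(s)$ with $K\subseteq L$ and $s$ transcendental over $L$. We shall use Abhyankar's lemma \cite[Proposition~3]{Ab}: if the centre $y$ of a divisorial valuation on a smooth variety has codimension at least $2$, then the residue field of the valuation is ruled over that of $y$.

Let $q$ be a non-degenerate quadratic form of dimension at least $5$ over $K\supseteq\C$. Denote by $E_q$ the variety of its totally isotropic planes. The affine cone $X_q\subset\mathfrak{so}(q)$ over $E_q$ is the closure of the minimal nilpotent orbit. It has dimension $2\dim q-6$, the bracket of $K[X_q]$ has degree $-1$, and the Poisson centre of $K(X_q)$ is $K$. We call $q$ {\it unruled} if $K(E_q)/K$ is not ruled.

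Karpenko's theorem \cite[Theorem~7]{Ka}, in the case of planes, says the following. Suppose that all closed points of $E_q$ have degree divisible by $4$ and that $q$ has Witt index $2$ over $K(E_q)$. Then $E_q$ is $2$-incompressible; in particular, no proper closed subvariety of $E_q$ has a $K(E_q)$-point. Such a form is unruled. Indeed, if $K(E_q)=L(s)$, then the projective variety $E_q$ has an $L$-point, and the closure of its image would be such a subvariety.

\begin{lem}\label{unruled}
Let $\lambda$ be full and let $k$ be a non-empty gap, with rows of length $j$. Let $q$ be the form $q_j$ at the generic point of $\O_{\lambda^{(k)}}\times\A^{2n}$.

{\rm (a)} The form $q$ is unruled if and only if $k$ is active.

{\rm (b)} Let $k,l$ be disjoint active gaps and $\mu$ the result of both moves. Let $X_1,X_2$ be the cones of Lemma~\ref{slice} over $K=\C(\O_\mu\times\A^{2n})$. Then the form defining $X_1$ is unruled over $K(X_2)$, and vice versa.
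\end{lem}
\begin{proof}
Put $r=a_k+4=\dim q$. Suppose $k$ is inactive. Then $G={\rm SO}(V)$ and the other forms $q_i$ have total dimension $M-a_k\le r-2$. By \ref{2.1}, the sum of all the forms has a totally isotropic subspace of dimension greater than $M-a_k$. Hence $q$ is isotropic. A split torus of ${\rm SO}(q)$ then acts non-trivially on $E_q$, so $E_q$ is ruled.

Suppose $k$ is active. Then every form $\langle1,t_2,\ldots,t_r\rangle$ over any $L\supseteq\C$ occurs as $q_j(e)$ for some $e\in\O_{\lambda^{(k)}}(L)$. In the orthogonal case one uses $M-a_k\ge r-1$ and takes the other forms diagonal, with entries $t_2,\ldots,t_r,1,\ldots,1$ between them. Zero-cycles and rational points specialise in smooth projective families over a smooth base. It therefore suffices to verify each of Karpenko's hypotheses at one field-valued point: of the orbit for the first, and of the total space of the family $E_{q_j}$ for the second.

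Take $L=\C((t_2))\cdots((t_r))$, with value group $\Gamma$. A finite extension $L'$ has value group $\Gamma'$ with $[\Gamma':\Gamma]=[L':L]$, and its group of square classes is $\Gamma'/2\Gamma'$. A diagonal form with entries in distinct square classes is anisotropic. So if $\langle1,t_2,\ldots,t_r\rangle$ has Witt index at least $2$ over $L'$, two disjoint pairs of its entries become equal modulo squares. The kernel of $\Gamma/2\Gamma\to\Gamma'/2\Gamma'$, which is the $2$-torsion of $\Gamma'/\Gamma$, then has order at least $4$. Thus $4$ divides $[L':L]$. For the second hypothesis use $\langle1,1,1,1,t_5,\ldots,t_r\rangle$, which has Witt index exactly $2$. This proves (a).

For (b), apply the same argument over the total space of the bundle on $\O_\mu$ with fibre $X_2\setminus0$. It has the required $L$-points: start from the forms chosen above and add two hyperbolic planes to the form belonging to gap $l$.
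\end{proof}

\section{\bf Anisotropic valuations}

\subsection{}\label{3.1}
Let $F$ be a Poisson field, finitely generated over $\C$. For $x\in F$ let ${\rm Nil}(x)$ be the ring of elements killed by some power of $\ad x=\{x,\cdot\}$. We call $x$ {\it nilpotent} if $F$ is the field of fractions of ${\rm Nil}(x)$. Let $\N(F)$ be the subalgebra generated by all nilpotent elements. As $\g$ is spanned by nilpotent matrices,
\begin{equation}\label{contain}
\C[\Ob\times\A^{2n}]\subseteq\N\big(\C(\O\times\A^{2n})\big).
\end{equation}

Let $v$ be a $\Z$-valued valuation with $v(\{f,g\})\ge v(f)+v(g)-d$ for all $f,g$. Then $\gr_vF$ has a bracket of degree $-d$. If $x$ is nilpotent with initial form $\bar x$, then $\ad\bar x$ is locally nilpotent on $\gr_v{\rm Nil}(x)$. So {\it initial forms of nilpotent elements are nilpotent} in the field of fractions of $\gr_vF$.

Consider the following conditions on a divisorial valuation $v\colon F^\times\twoheadrightarrow\Z$:
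\begin{itemize}
\item[(V1)] $v(\{f,g\})\ge v(f)+v(g)-1$ for all $f,g$;
\item[(V2)] as a graded Poisson algebra, $\gr_vF$ is the ring of homogeneous fractions of $K[X_q]$ for some field $K$ and some unruled form $q$ over $K$.
\end{itemize}
The field $K=K_v$ is the Poisson centre of $\gr_vF$. The {\it label} $a(v)=\dim q-4$ is determined by transcendence degrees.

Let $F_v^\circ$ be the ring of all $f$ with $v(f)\ge0$ and residue in $K_v$, and let $\rho_v\colon F_v^\circ\to K_v$ be the residue map. For $f\in F_v^\circ$ the derivation $\ad f$ does not lower $v$. It thus induces a Poisson derivation of $\gr_vF$ of degree $0$, which must preserve $K_v$. Hence $F_v^\circ$ is a Poisson algebra, $\ker\rho_v$ is a Poisson ideal, and $K_v$ acquires a bracket of its own. We call $v$ {\it anisotropic} if it satisfies (V1), (V2) and
\begin{itemize}
\item[(V3)] the bracket of $K_v$ is non-degenerate.
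\end{itemize}

\begin{prop}\label{nil}
Let $v$ satisfy {\rm (V1)} and {\rm (V2)}, and let $x\ne0$ be nilpotent. Then $x\in F_v^\circ$ and $\rho_v(x)$ is a nonzero nilpotent element of $K_v$. In particular, $\rho_v$ maps $\N(F)$ to $\N(K_v)$.
\end{prop}
\begin{proof}
Put $B=\gr_v{\rm Nil}(x)$ and $\kappa=K(E_q)$, the residue field of $v$. Suppose that $\bar x\notin K$. Then $\partial=\ad\bar x$ is a nonzero homogeneous $K$-linear derivation of $\gr_vF$, locally nilpotent on $B$. Choose a homogeneous $f\in B$ with $\partial f\ne0=\partial^2f$ and put $s=f/\partial f$, so that $\partial s=1$.

Let $\Lambda=\ker\partial$. Then $s$ is transcendental over $\Lambda$ and $B\subseteq\Lambda[s]$, so $\gr_vF$ is the ring of homogeneous fractions of $\Lambda[s]$. If $\Lambda\ne\Lambda_0$, then $\Lambda=\Lambda_0[c^{\pm1}]$ for some homogeneous $c$. In that case $\kappa=\Lambda_0(c^is^j)$, where $c^is^j$ generates the group of monomials of degree $0$. This contradicts (V2).

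If $\Lambda=\Lambda_0$, then $\deg s\ne0$ and $\kappa=\Lambda_0$. So $\partial$ is proportional to the Euler vector field of $X_q$. Contracting with the symplectic form $\omega$ of $X_q$ gives $d\bar x=g\theta$, where $g\ne0$ and $d\theta=\omega$. Then $g\omega=\theta\wedge dg$ has rank at most $2$, although $\dim X_q\ge4$. We conclude that $\bar x\in K$.

Now let $\delta$ be the derivation of degree $0$ induced by $\ad x$. It is locally nilpotent on $B$ and restricts to $\ad\rho_v(x)$ on $K$. We may assume $\delta\ne0$. As above, the field of fractions of $\gr_vF$ has the form $L(u)$ with $\delta=d/du$. Write $f\in K$ as $P(u)/Q(u)$ with $P,Q$ coprime over $L$ and $Q$ monic. The series
$$\textstyle\sum_{i\ge0}\delta^i(f)\,t^i/i!=P(u+t)/Q(u+t)$$
is rational and has coefficients in $K$, so it is rational over $K$. By uniqueness of the reduced form, $P(u+t)$ and $Q(u+t)$ lie in $K[t]$. Hence $P(u)$ and $Q(u)$ lie in $K$. Both are killed by a power of $\delta$.
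\end{proof}

Applying the proposition to $x-\rho_v(x)$ and to the order of vanishing at the vertex, we obtain:
\begin{equation}\label{const}
\text{if $q$ is unruled over $K$, every nilpotent element of $K(X_q)$ lies in $K$.}
\end{equation}

\subsection{}\label{3.2}
We now find all anisotropic valuations of a nilpotent orbit.

\begin{prop}\label{class}
There is a bijection $k\mapsto v_k$ from the active gaps of $\lambda$ to the anisotropic valuations of $\C(\O_\lambda)$. One has $a(v_k)=a_k$ and $K_{v_k}=\C(\O_{\lambda^{(k)}})$ as Poisson fields. On $\C[\Ob_\lambda]$ the map $\rho_k:=\rho_{v_k}$ is restriction to $\O_{\lambda^{(k)}}$.
\end{prop}
\begin{proof}
By Lemma~\ref{ind} it suffices to prove the analogous statement for $Z=\Ob_\lambda\times\A^{2n}$ with $\lambda$ full. Put $Z_\mu=\O_\mu\times\A^{2n}$.

Let $(R,\m)$ be the local ring of $Z$ at the generic point of $Z_{\lambda[j]}$, with residue field $K$. The ideal $\m$ is Poisson. By Lemma~\ref{slice}, applied to that generic point, $\gr_\m R=K[X]$. The induced bracket of degree $-1$ is $K$-linear. On the conormal space it comes from the Lie bracket of the centraliser, so it is the usual bracket of $K[X]$. Thus the $\m$-adic order is a divisorial valuation $v[j]$ satisfying (V1). If $\lambda[j]=\lambda^{(k)}$ with $k$ active, (V2) holds by Lemma~\ref{unruled}(a). The residue map extends $R\to K$, which gives (V3) and the stated properties. For the remaining $j$ the residue field of $v[j]$ is ruled over $K$. This follows from Lemma~\ref{unruled}(a) in orthogonal type, and from $\mathbb P(X)=\mathbb P(W_j)$ in symplectic type.

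Conversely, let $v$ be anisotropic with residue field $\kappa$. By (\ref{contain}) and Proposition~\ref{nil}, $\rho_v$ is defined on $\C[Z]$. Its kernel is a nonzero prime Poisson ideal, hence the ideal of some $Z_\mu$ with $\mu\ne\lambda$. Put $K'=\C(Z_\mu)\subseteq K_v$.

We claim that $K_v$ is algebraic over $K'$. The valuation has a centre on $Y\times\A^{2n}$, lying over the generic point of $Z_\mu$. By Lemma~\ref{JM}(a), the symplectic form of $Z$ is regular along $v$ and its image $\bar\omega\in\Omega^2_{\kappa/\C}$ has rank at most $\dim Z_\mu$. On the other hand, for $f,g\in F_v^\circ$ the derivations $\ad f$ and $\ad g$ descend to $\kappa$, and $\bar\omega$ takes the value $\pm\{\rho_v(f),\rho_v(g)\}$ on them. By (V3) the rank of $\bar\omega$ is at least ${\rm tr.deg}\,K_v$. The claim follows.

Therefore $\kappa$ is not ruled over $K'$. By Abhyankar's lemma, $v$ is the valuation of an exceptional prime divisor of $Y\times\A^{2n}$. Lemma~\ref{JM}(b) gives $\mu=\lambda[j]$ for some $j$. By Lemma~\ref{slice}, blowing up $Z_\mu$ in the open set $Z_\lambda\cup Z_\mu$ is a resolution with a single exceptional divisor. A second application of Abhyankar's lemma gives $v=v[j]$. By the first part of the proof, $j$ comes from an active gap.
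\end{proof}

\begin{rem}\label{four}
If $G={\rm SO}(V)$, $\lambda$ is full and $M\le2$, the same argument and Lemma~\ref{JM}(c) show that $\C(\O_\lambda)$ has at most four anisotropic valuations.
\end{rem}

\subsection{}\label{3.3}
We also need to recognise a gap after a move has been made elsewhere. Iterated restrictions of a rational function usually depend on the order in which they are taken. For nilpotent elements they do not.

\begin{prop}\label{square}
If $k$ and $l$ are disjoint active gaps of $\lambda$, then $\rho_l\rho_k=\rho_k\rho_l$ on $\N(\C(\O_\lambda))$.
\end{prop}
\begin{proof}
We again work on $Z=\Ob_\lambda\times\A^{2n}$ with $\lambda$ full, and use the notation of Lemma~\ref{unruled}(b). Let $R$ be the local ring at the generic point of $Z_\mu$, and let $\p_1,\p_2\subset R$ be the Poisson ideals of $Z_{\lambda^{(k)}}$ and $Z_{\lambda^{(l)}}$. On the slice they cut out $0\times X_2$ and $X_1\times0$. Hence $\{\p_1,\p_2\}\subseteq\p_1\cap\p_2=\p_1\p_2$. The blow-up of $\p_1\p_2$ is regular and has two transversal exceptional divisors, with valuations $v_k$ and $v_l$. Let $\kappa$ be the function field of their intersection, and $t_1,t_2$ their local equations at its generic point.

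For $w=(w_1,w_2)\in\Z_{>0}^2$ consider the monomial valuation giving $t_i$ weight $w_i$. Its initial forms $\ini_w$ lie in $\kappa(t_1,t_2)=K(X_1\times X_2)$. Brackets within $\p_i$ lower the weight by at most $w_i$. The brackets $\{R,\p_i\}$ and $\{\p_1,\p_2\}$ do not lower it. Write $\pi_i$ for the $K$-linear bracket of $X_i$. Then the induced bracket of degree $-\max(w_1,w_2)$ is $\pi_1$, $\pi_1+\pi_2$ or $\pi_2$ according as $w_1>w_2$, $w_1=w_2$ or $w_1<w_2$.

Let $x\ne0$ be nilpotent, so that $y=\ini_wx$ is nilpotent for this bracket. If $w_1>w_2$, then $y\in K(X_2)$ by Lemma~\ref{unruled}(b) and (\ref{const}). Being homogeneous, $y$ is a monomial in $t_2$ over $\kappa$. The case $w_1<w_2$ is symmetric. If $w_1=w_2$, apply Proposition~\ref{nil} to the order of vanishing along $0\times X_2$. The residue of $y$ is nilpotent in $K(X_2)$, so it equals some $c\in K$. Then $y-c$ is nilpotent with residue zero, whence $y=c$.

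Write $x$ as a quotient of two elements of $\kappa[[t_1,t_2]]$. The form $\ini_wx$ can change only at the finitely many slopes of their Newton polygons. Near any $w$ one has $\ini_{w'}x=\ini_{w'}\ini_wx$. Since every $\ini_wx$ is a monomial, it does not depend on $w$. For $w_1\gg w_2$ it equals $\rho_l\rho_k(x)$, and for $w_2\gg w_1$ it equals $\rho_k\rho_l(x)$.
\end{proof}

\subsection{}\label{3.4}
Suppose we are given a Poisson isomorphism $\C(\O_\lambda)\cong\C(\O_\mu)$. By Proposition~\ref{class} it induces a label-preserving bijection $\sigma$ between the active gaps of $\lambda$ and $\mu$. For each active $k$ it also induces an isomorphism $\C(\O_{\lambda^{(k)}})\cong\C(\O_{\mu^{(\sigma k)}})$, and hence a bijection $\sigma_k$ of the same kind.

\begin{prop}\label{match}
Active gaps $k,l$ are disjoint if and only if $\sigma k,\sigma l$ are disjoint. In that case $\sigma_k(l)=\sigma l$.
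\end{prop}
\begin{proof}
Let $k,l$ be disjoint. Apply Proposition~\ref{square} to the subalgebra $\C[\Ob_\mu]$ and compare kernels. We find that the sequences of moves $(\sigma k,\sigma_k(l))$ and $(\sigma l,\sigma_l(k))$ turn $\mu$ into the same partition. Each sequence shortens two dominoes and lengthens two. Read from the top, the changes have signs $--++$ if the second move is at the new gap, and $-+-+$ otherwise. In the first case the outcome determines the first move, contrary to $\sigma k\ne\sigma l$. In the second it determines an unordered pair of disjoint gaps, which must be $\{\sigma k,\sigma l\}$. The converse follows by symmetry.
\end{proof}

To {\it widen} gap $k$ is to move at $k$, then at the new gap, and so on, as long as that gap exists and is active. The $t$-th move deletes dominoes $k+1-t$ and $k+t$. Gap $l$ survives the first $t$ moves if and only if $|k-l|>t$. Suppose that the first $t$ moves of the widenings of $k$ and $\sigma k$ correspond to each other. Then Proposition~\ref{match} gives, for every active $l$,
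\begin{equation}\label{dist}
|k-l|\le t\iff|\sigma k-\sigma l|\le t.
\end{equation}

\section{\bf From Goldie fields to Poisson fields}

\subsection{}\label{4.1}
In this section we prove Theorem~C. Put $A=U(\g)/I$ and $2d=\dim\O$. Fix a basis $\{x_i\}$ of $\g$ consisting of nilpotent elements of the split rational form. Objects attached to $I'$ carry a prime. Let $\phi\colon D(I')\to D(I)$ be an isomorphism, and write
$$y_i:=\phi(x_i')=a^{-1}b_i,\qquad\phi^{-1}(x_i)=(a')^{-1}b_i',$$
where $a,b_i\in A$ and $a',b_i'\in A'$ have PBW degree at most $r$.

For a finitely generated subring $R\subset\C$ let $A_R$ be the image of $U(\g_R)$ in $A$. We take $R$ so large that $I$, $I'$, the above elements, and highest weights for the two central characters are defined over $R$. The $y_i$ satisfy finitely many identities expressing the following facts: they obey the defining relations of $A'_R$, the element $\phi(a')$ is invertible, and $\phi(a')x_i=\phi(b_i')$. The ring $D(I)$ is the direct limit of the rings obtained from the $A_R$ by formally inverting finitely many nonzero elements. After enlarging $R$, there is thus a finite set $\Sigma\subset A_R\setminus0$, containing $a$, such that these identities hold in every $R$-algebra receiving a homomorphism from $A_R$ that inverts $\Sigma$.

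Localising $R$, we may assume that $\gr A_R$ and the modules $\gr(A_R/A_Rs)$, $s\in\Sigma$, are free over $R$. We may also assume that the fibres of the former are generically reduced with support the reduction of $\Ob$, and that the fibres of the latter have dimension less than $2d$. We make the same arrangements for $\phi^{-1}$.

By Cassels' theorem \cite{Ca}, $R$ embeds in $\Z_p$ for infinitely many $p$. Fix such a $p\gg0$. Put $\Bbbk=\overline{\mathbb F}_p$ and let $\mathbb W$ be its ring of Witt vectors of length two.

\subsection{}\label{4.2}
Identify the $p$-centre $\mathcal Z$ of $U(\g_\Bbbk)$ with $S(\g_\Bbbk)$ by $x_i^p\leftrightarrow x_i$. Our highest weight reduces to an $\mathbb F_p$-point. So $U(\g_\Bbbk)^{G}$ acts on $A_\Bbbk$ as it does on a restricted highest weight module, and the support of the $\mathcal Z$-module $A_\Bbbk$ lies in the nilpotent cone. Being $G$-stable, the support is conical. It therefore equals the support $\Ob_\Bbbk$ of $\gr A_\Bbbk$.

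Let $\Delta$ be the localisation of $A_\Bbbk$ at the generic point of $\Ob_\Bbbk$ in ${\rm Spec}\,\mathcal Z$. The PBW subspaces of degree $\le pi$ form a good filtration of $A_\Bbbk$ over $\mathcal Z$. Their dimensions grow as $\deg\Ob\cdot(pi)^{2d}/(2d)!$. Hence $\Delta$ has length $p^{2d}$ over the local ring of $\mathcal Z$. By \cite{P95}, every module with $p$-character in an orbit of dimension $2d$ has dimension divisible by $p^d$. Applying this over an algebraic closure of $\Bbbk(\O)$, we see that $\Delta$ is central simple of degree $\delta=p^d$ over $\Bbbk(\O)$.

The $p$-th power of any lift of a central element of $A_\Bbbk$ is central in $A_{\mathbb W}$. Central localisation of $A_{\mathbb W}$ therefore gives a flat lift $\widetilde\Delta$ of $\Delta$. The rule $[\tilde z_1,\tilde z_2]=p\{z_1,z_2\}$ defines a bracket on the centre of $\Delta$. By Kac--Radul \cite{KR}, the same rule gives minus the Lie--Poisson bracket on $\mathcal Z$, and hence on $\Bbbk(\O)$.

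For $s\in\Sigma$ we have $\Delta/\Delta s=0$, so $s$ is invertible in $\Delta$ and in $\widetilde\Delta$. We obtain a homomorphism $\phi\colon A'_{\mathbb W}\to\widetilde\Delta$. Since $x_i=\phi(a')^{-1}\phi(b'_i)$, its reduction maps $\mathcal Z'$ into the centre of $\Delta$. This map preserves brackets.

Let $K_1\subseteq\Bbbk(\O)$ be the field generated by $\phi(\mathcal Z')$. The algebra $K_1\phi(A'_\Bbbk)$ is finite dimensional over $K_1$, so it contains the inverse of each of its elements that is invertible in $\Delta$. It therefore contains the $x_i$ and equals $\Delta$. Thus ${\rm tr.deg}\,K_1=2d$ and $d\le d'$. By symmetry $d=d'$, so $\phi$ extends to a surjection $\Delta'\to\Delta$. This is an isomorphism because $\Delta'$ is simple. On centres it gives a Poisson isomorphism $\Bbbk(\O')\cong\Bbbk(\O)$ which sends the $i$-th coordinate to $z_i=y_i^p$.

\subsection{}\label{4.3}
It remains to bound the degrees of the $z_i$ independently of $p$. Let $X$ be the normalisation of the projective closure of $\Ob_\Bbbk$, and $H$ the pull-back of the hyperplane at infinity.

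The Rees algebra of $A_\Bbbk$ is finite over $\Bbbk[\hbar,\hbar^px_i^p]$. So an element $u\in A_\Bbbk$ of degree at most $r$ satisfies an equation $u^n+c_1u^{n-1}+\cdots+c_n=0$, where $c_j\in\mathcal Z$ has degree at most $jr/p$ in the generators $x_i^p$. The eigenvalues of $u$ in $\Delta$ satisfy the same equation. If $u$ is invertible in $\Delta$, it follows that
$$D_u:=(p/\delta)\,{\rm div}\Nrd(u)+rH$$
is an effective $\mathbb Q$-divisor of degree $r\deg\Ob$. If $z_i\ne0$, then $z_i^\delta=(\Nrd b_i/\Nrd a)^p$, so ${\rm div}\,z_i=D_{b_i}-D_a$. The polar divisor of $z_i$ thus has degree at most $r\deg\Ob$.

Push this polar divisor forward along a finite linear projection $X\to\mathbb P^{2d}$ respecting the hyperplanes at infinity. Its equation gives a nonzero polynomial $\beta$ such that $\beta$ and $\beta z_i$ are regular, of degree at most $r\deg\Ob$, on the normalisation of $\Ob_\Bbbk$. Now multiply both by a fixed nonzero homogeneous element of the conductor, chosen in characteristic zero. This writes $z_i$ as a quotient of polynomials whose degrees are bounded independently of $p$. The same applies to the inverse isomorphism.

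The orbits $\O$ and $\O'$ are defined over $\mathbb Q$. The existence of mutually inverse rational Poisson maps between them, given by polynomials of bounded degree, is a first-order statement about an algebraically closed field. It holds in infinitely many characteristics, hence over $\C$. Theorem~C is proved.\qed

\section{\bf The case of Lie algebras of type $\sf C$}

\subsection{Proof of Theorem B}\label{5.1}
Let $\lambda$ and $\mu$ have $C$ and $C'$ dominoes, and let $\sigma$ be as in \ref{3.4}. All non-empty gaps are active. After a move, the only active gap that is not inherited is therefore the new one. By Proposition~\ref{match}, the widenings of $k$ and $\sigma k$ correspond at every stage. Gap $k$ can be widened exactly $\tau(k)=\min(k,C-k)$ times. Hence $\sigma$ preserves $\tau$, and (\ref{dist}) holds for all $t\le\tau(k)$.

Say that $k$ is {\it upper} if $k\le C/2$, {\it lower} if $k\ge C/2$, and {\it central} if it is both. A central gap is the unique maximum of $\tau$, so there is at most one active $k$ for which $k$ or $\sigma k$ is central. Let $k,l$ be two other active gaps with $\tau(l)\le\tau(k)$. They lie in the same half if and only if $|k-l|\le\tau(k)-\tau(l)$. By (\ref{dist}), $\sigma$ preserves this relation.

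Numbering the dominoes of $\mu$ from the bottom if necessary, we can thus divide the active gaps into two classes. In the first, $k$ and $\sigma k$ are both upper, and $\sigma k=k$. In the second, both are lower, and $C'-\sigma k=C-k$. A central gap causes no difficulty, as it belongs to both halves.

Let $x$ and $y$ be the largest values of $\tau$ on the two classes, with value $0$ for an empty class. The two sequences of dominoes and labels then agree except for the length of one run of dominoes. This run has length $c=C-x-y$ in $\lambda$ and $c'=C'-x-y$ in $\mu$, and in both there are $x+y$ dominoes outside it. By the definition of $w$, it remains to show that
$$\min(c,x+y)=\min(c',x+y).$$

If $xy=0$, then $c,c'\ge x+y$. Otherwise consider the active gaps $k=x$ and $l=C-y$. If $c\le x$ or $c'\le x$, then (\ref{dist}) gives $c=c'$. If $c,c'>x$, widen $k$ and $\sigma k$ exactly $x$ times. The gaps $l$ and $\sigma l$ survive and still correspond. Their new values of $\tau$ are $\min(c-x,y)$ and $\min(c'-x,y)$. These must be equal, which completes the proof.\qed

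\subsection{Proof of Theorem A(1), (2)}\label{5.2}
By Theorems~B and C, full partitions of $N$ with isomorphic Goldie fields have orbits of the same dimension and the same word $w$ up to reversal. If $h$ is the largest odd part of a full $\lambda$, then $\lambda_1\le h+1$, and the word before shortening is ${\sf o}^{m_h}{\sf e}^{m_{h-1}}\cdots{\sf o}^{m_1}$. In particular, $w$ determines $h$. Call an odd $i$ {\it dominant} if $2m_i\ge M$. The existence of a dominant part can be read off from $w$.

Suppose there is no dominant part. Then $w(\lambda)$ gives $m_1,\ldots,m_h$, and $N$ gives $m_{h+1}$. So a partition $\mu\ne\lambda$ with the same Goldie field must have multiplicities $m'_j=m_{h+1-j}$ for $1\le j\le h$. This determines $\mu$. The two diagrams fill a rectangle of width $h+1$ and area $2N$, with $m_1+\cdots+m_{h+1}+m'_{h+1}$ rows. This proves (2), and (1) in the present case.

Otherwise attach to each partition the pair $(w(\lambda),i)$, where $i$ is one of its dominant parts. At most two pairs occur for a given Goldie field. Indeed, for $h\ge5$ the word determines $i$. For $h=3$ the word is a palindrome and $i\in\{1,3\}$. For $h=1$ there is only one pair.

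Two partitions of $N$ with the same pair differ only in $m_i$ and $m_{h+1}$. One of them arises from the other by trading parts $i$ for parts $h+1$ of the same total size. They are therefore comparable in the dominance order. Since their orbits have the same dimension, they coincide.\qed

\section{\bf The case of Lie algebras of types $\sf B$ and $\sf D$}

\subsection{}\label{6.1}
Here a non-empty gap may be inactive, and so invisible to the Poisson field. On the other hand, the infinite supply of zero dominoes distinguishes the top of a partition from its bottom.

Let $a_0$ be the number of rows above the first domino, so that $M=\sum_{k\ge0}a_k$. Suppose $\lambda$ has non-empty gaps $k_1<\cdots<k_r$ with $r\ge1$. Put $k_0=0$, $d_i=k_i-k_{i-1}$ and $c=\max d_i$. Let $s$ be the largest sum of $2c+1$ consecutive terms of $a_0,a_1,\ldots$. Data attached to $\mu$ carry a prime.

\begin{prop}\label{BD}
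Suppose that $M\ge8(s+c)$ and $M'\ge3$. If $\C(\O_\lambda)\cong\C(\O_\mu)$ as Poisson fields, then $a'_k=a_k$ for all $k\ge1$.
\end{prop}
\begin{proof}
All the $k_i$ are active, so $M'\ge M-s$. Call a gap of $\mu$ {\it hidden} if it is non-empty and inactive. The label $b$ of a hidden gap satisfies $2b+2\ge M'\ge M-s+b$. So if such a gap exists, then
\begin{equation}\label{hidden}
b\ge M-s-2>s+4c,\qquad M'\ge2M-2s-2\ge M+6s+6.
\end{equation}
Also $2(s+4c)+3\le M-s$. Thus a non-empty gap with label at most $s+4c$ is active in every partition obtained from $\lambda$ or $\mu$ by moves. After $t<k$ moves of the widening of $k$, the new gap has label $b_t=\sum_{|j|\le t}a_{k+j}+4t$, and there are $M+4t$ odd parts.

{\it Step 1.} Let $k$ be active and $t\le\min(c,k-1)$. Then $b_t\le s+4c$. By Proposition~\ref{match}, at each stage the partner of the new gap is either new or a formerly hidden gap. The second option is excluded by (\ref{hidden}). So the widenings correspond, (\ref{dist}) holds, and no hidden gap lies within distance $t$ of $\sigma k$.

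Taking $k=k_i$ with $i\ge2$, we get $|\sigma k_i-\sigma k_{i-1}|=d_i$, with no hidden gap in between. Suppose $\sigma k_{i-1}$ and $\sigma k_{i+1}$ were on the same side of $\sigma k_i$. Their distance would be $t=|d_{i+1}-d_i|$. Then (\ref{dist}) for $k=k_{i+1}$ would give $d_i+d_{i+1}\le t$, which is absurd. Hence $\sigma$ extends to an isometry $\iota$ of $\Z$, and $a'_{\iota(j)}=a_j$ for $k_1\le j\le k_r$.

{\it Step 2.} Suppose that $\mu$ has a hidden gap. Choose an active $k$ within $c/2$ of $(k_1+k_r)/2$ and put $t_0=\min(k-k_1,k_r-k)$. The interval $[k-t_0,k+t_0]$ omits at most $c$ indices of $[k_1,k_r]$, and these are consecutive. So $b_{t_0}\ge M-2s+4t_0$. Consequently there is a least $T\le t_0$ with $2b_T+3>M+4T$, and $T\ge1$. Since $b_T\le b_{T-1}+2s+4$, (\ref{hidden}) gives
$$2b_T+3\le M+4T+4s+4\le M'+4T.$$
By Step~1, the widening of $\sigma k$ has the same labels $b_t$. Its new gap is therefore active for all $t\le T$. As $\lambda$ has no hidden gaps, induction on $t$ shows that this gap corresponds to the new gap in the widening of $k$. For $t=T$ the latter is inactive, a contradiction.

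{\it Step 3.} The non-empty gaps of $\mu$ are now exactly the $\iota(k_i)$. The widening of $k_1$ stops after $k_1\le c$ moves, when it reaches the top. During that time the labels in the widening of $\sigma k_1$ are at most $s+4c$. It must therefore stop for the same reason, and $\sigma k_1=k_1$. If $\iota$ were a reflection, then $2k_1-k_r=\iota(k_r)\ge1$. This would give $k_r<2c$ and $M\le s$. So $\iota$ is the identity.
\end{proof}

\subsection{Proof of Theorem A(3)}\label{6.2}
The hypotheses force $m\ge2$, $c\le m/2$ and $s\le m(m+1)$. Hence $8(s+c)\le14m^2\le M$. If $D_\mu\cong D_\lambda$, the Poisson fields are isomorphic by Theorem~C. As $M\le(r+1)s$, they have $r\ge7$ anisotropic valuations. Thus $M'\ge3$ by Remark~\ref{four}, and Proposition~\ref{BD} applies. The numbers $a_k$ with $k\ge1$ determine a full partition apart from the number of rows above its first domino. That number is determined by $N$.\qed

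\subsection{Proof of the Corollary}\label{6.3}
Let $h$ be the largest odd integer with $2h^2\le N$. For $\mathfrak{sp}_N$, take $m_j=2$ for odd $1<j\le h$, take $m_j\in\{1,3\}$ for even $j<h$, and fill up with parts $1$. This gives $2^{(h-1)/2}$ full partitions, and Theorem~A(1) applies.

For $\mathfrak{so}_N$, take $m_j=2$ for even $j<h$, take $m_j\in\{1,3\}$ for odd $1<j<h$, and take $m_h=1$. Choose $m_1\in\{1,2\}$ so that the size has the parity of $N$, and lengthen the first row to reach size $N$. These $2^{(h-3)/2}$ partitions have distinct sequences $(a_k)_{k\ge1}$, with $c=1$, $s\le9$ and $M>h/2$. Each of their orbits carries a multiplicity-free ideal by \cite{P14}. For large $N$ the Goldie fields are pairwise non-isomorphic by Theorem~C and Proposition~\ref{BD}.\qed

\medskip

Our results stop short of a complete classification of these division algebras, and they leave the following problems open.
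\begin{itemize}
\item[1.] For which $\lambda$ does the second partition allowed by Theorem~A(1) really have the same Goldie field?
\item[2.] Is the actual length of a shortened run in a non-empty word $w(\lambda)$ detected by a finer birational invariant?
\item[3.] Which of the ideals constructed in \cite{P14} for rigid orbits in exceptional Lie algebras share their Goldie field with an ideal of classical type?
\end{itemize}

\end{document}
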